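# Causal structures from Lie quadrics: a short proof of Makhmali's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makhmali showed that a causal structure in dimension at least four has a canonical $\{e\}$-structure, whose essential invariants are the Fubini cubic form and the Weyl shadow flag curvature. We give a short, self-contained proof that uses neither prolongation nor Lie algebra cohomology. The bundle is written down directly from the Lie quadrics of the cones. The coframe solves two linear equations, which are nilpotent perturbations of the equations for the Levi-Civita connection and the Schouten tensor.

## 1. The theorem

Let $M$ be a smooth manifold of dimension $N=n+1\ge4$. Indices range over $0\le i,j,k,l\le n$ and $1\le a,b,c\le n-1$.

A *causal structure* is an immersed hypersurface $\mathcal C\to\mathbb PTM$, submersive over $M$, whose fibres $\mathcal C_x$ have nondegenerate second fundamental form of signature $(p,q)$, where $p+q=n-1$. As in [M, Remark 2.5], the sign of this form is part of the data. The signature determines it unless $p=q$.

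In suitable coordinates, with $e_i=\partial/\partial x^i$, the points of $\mathcal C$ are locally the lines spanned by
$$y=e_n+\zeta^ae_a+f(x,\zeta)\,e_0.\tag{1}$$
We write $\partial_a=\partial/\partial\zeta^a$, $y_a=\partial_ay$, $f_{ab}=\partial_a\partial_bf$, and so on. The *flat model* is $f=\frac12\varepsilon_{ab}\zeta^a\zeta^b$, where $\varepsilon=\operatorname{diag}(I_p,-I_q)$.

Two invariants, each defined up to scale, enter the theorem.

* The *Fubini cubic form* $F$ is the trace-free part of $f_{abc}$ with respect to $f_{ab}$.
* The tangent hyperplanes of the cones pull back to a hyperplane field on $\mathcal C$, whose characteristic curves are the null geodesics. Their Jacobi fields in the *shadow space* $\langle y,y_a\rangle/\langle y\rangle$ satisfy $\ddot J+\mathsf RJ=0$ in a suitable frame. The *Weyl shadow flag (Wsf) curvature* $W$ is the trace-free part of $\mathsf R$; see [HS] and [M, §2.5].

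Let $\mathfrak g=\mathfrak o(p+2,q+2)$. Let $P\subset\mathrm O(p+2,q+2)$ be the stabilizer of a null line and a null plane containing it. This is the group $P_{1,2}$ for $n\ge4$, and $P_{1,2,3}$ for $n=3$.

**Theorem** (Makhmali [M, Theorem 2.10]). *Let $\mathcal C$ be a causal structure, with $n\ge3$.*

1. *There is a canonical principal $P$-bundle $\mathcal P\to\mathcal C$, of dimension $(n+2)(n+3)/2$, with a canonical $\mathfrak g$-valued coframe $\phi$. Two causal structures are locally equivalent if and only if their coframes are.*
2. *$F$ and $W$ are components of $\Omega=d\phi+\frac12[\phi,\phi]$, and they are the essential invariants: every component of $\Omega$ is a universal polynomial, without constant term, in $F$, $W$ and their iterated coframe derivatives.*
3. *If $F=W=0$, then $\phi$ is locally the Maurer–Cartan form of $\mathrm O(p+2,q+2)$, and $\mathcal C$ is locally equivalent to the flat model.*

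### Previous proofs

I know of two.

The proof in [M] uses Cartan's method of equivalence. It makes five coframe adaptations, prolongs, and reduces the prolonged group. It then computes the second- and third-order structure equations and a long list of identities among their coefficients.

The second proof treats $\mathcal C$ as a parabolic geometry ([M, §§2.4–2.5]; see also [ANN, MS]). It rests on the prolongation theorem of Tanaka, Morimoto and Čap–Schichl, on Kostant's theorem on Lie algebra cohomology, and on the theory of harmonic curvature; see [ČS]. That machinery also produces a normal Cartan connection, which is not part of the theorem and is not claimed here.

### What is new

The contribution is the proof, which rests on three observations.

* The bundle is a fibre product: conformal frames of the Lie quadrics, together with 1-jets of densities on $M$. Nothing needs to be prolonged.
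* Every term by which the normalization equations differ from those of conformal geometry raises a degree. The equations are therefore uniquely solvable, and these terms never need to be computed.
* Modulo the differential ideal generated by $F$ and $W$, the Bianchi identities are those of conformal geometry. A scaling argument turns membership in this ideal into part 2.

All $n\ge3$ and all signatures are treated together. Our normalization of $\phi$ differs from that in [M], and part 2 takes the place of the list of coefficient formulas there.

Several ingredients are classical. For the projective geometry of hypersurfaces and the Lie quadric, see [S]; this quadric appears in [M] as the outcome of the five adaptations. Lemma 3 is modelled on Chern's Finsler connection [C], and Lemma 4 on the normal conformal connection [ČS, §1.6]. Lemma 1 is a form of a result of Dajczer and Nomizu [DN]. All four lemmas are proved below.

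## 2. Linear algebra

Give $V=\mathbb R^N$ the form $\eta(v,v)=\varepsilon_{ab}v^av^b-2v^0v^n$, and use it to raise and lower indices. Write
$$\mathfrak{gl}(V)=\mathfrak{co}\oplus\mathfrak s,\qquad \mathfrak{co}=\mathfrak{so}\oplus\mathbb R,$$
where $\mathfrak s$ consists of the trace-free self-adjoint maps. We use the standard decomposition $\mathfrak g=V\oplus\mathfrak{co}\oplus V^*$. Here $V$ and $V^*$ are abelian, $\mathfrak{co}$ acts on them naturally, and
$$[v,\xi]w=\xi(v)w+\xi(w)v-\eta(v,w)\xi^\sharp .$$
Then $P=\{\pm1\}\times(Q\ltimes V^*)$, where $Q$ is the stabilizer of $\mathbb Re_n$ in $\mathrm{CO}(V)=\mathbb R_{>0}\cdot\mathrm O(V)$.

**(L) The Levi-Civita map.** For $A\in\operatorname{Hom}(V,\mathfrak{gl}(V))$ put $\delta A(v,w)=A(v)w-A(w)v$. By the Christoffel formula, $\delta$ maps $\operatorname{Hom}(V,\mathfrak{so})$ bijectively onto $\operatorname{Hom}(\Lambda^2V,V)$. Hence
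$$\operatorname{Hom}(V,\mathfrak{co})\to\operatorname{Hom}(\Lambda^2V,V)\oplus V^*,\qquad A\mapsto(\delta A,\operatorname{tr}A)$$
is bijective. It sends $[\,\cdot\,,\xi]$ to $(0,N\xi)$.

**(S) The Schouten map.** For $r\in\operatorname{Hom}(\Lambda^2V,\mathfrak{co})$ put
$$r_{ijkl}=\eta(e_i,r(e_k,e_l)e_j),\qquad(\operatorname{Ric}r)_{jl}=r^i{}_{jil}.$$
For $S\in\operatorname{Hom}(V,V^*)$ put $\partial S(v,w)=[w,Sv]-[v,Sw]$. The trace of $\partial S(v,w)$ is $N(S(v,w)-S(w,v))$. For symmetric $S$,
$$\operatorname{Ric}\partial S=-(N-2)S-(\operatorname{tr}_\eta S)\eta .$$
So $\operatorname{Ric}\circ\,\partial$ is bijective on symmetric forms.

**(P) Perturbation.** Give $e_0,e_a,e_n$ the degrees $-3,-2,-1$. This grades all tensor spaces over $V$, and the maps in (L) and (S) preserve degree. The endomorphisms with no component of negative degree are those preserving the flag $\mathbb Re_n\subset e_n^\perp$. In $\mathfrak{co}$ they form the Lie algebra $\mathfrak q$ of $Q$.

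Say that a linear map *raises degree* if it sends each graded piece into the sum of the strictly higher ones. If $\Lambda$ is a degree-preserving bijection and $\Lambda'$ raises degree, then $\Lambda^{-1}\Lambda'$ is nilpotent. Hence $\Lambda+\Lambda'$ is bijective, and $(\Lambda+\Lambda')^{-1}-\Lambda^{-1}$ raises degree.

Finally, let $\mathbb W$ be the space of Weyl tensors on $V$, that is, of Ricci-flat algebraic curvature tensors.

**Lemma 1.** *An $\mathfrak{so}$-invariant subspace of $\mathbb W$ on which all components $w_{anbn}$ vanish is zero.*

*Proof.* Complexify. The subspace is then invariant under $\mathrm{SO}(N,\mathbb C)$, which is transitive on nonzero null vectors. So each of its elements satisfies $w(x,y,x,y)=0$ whenever $y$ is null and $x\perp y$. Every degenerate plane is spanned by such a pair. Thus the quartic $w(x,y,x,y)$ vanishes on the zero set of
$$G=\eta(x,x)\eta(y,y)-\eta(x,y)^2 .$$
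The polynomial $G$ has no repeated factor, since in each variable it is generically a quadratic form of rank $N-1>1$. By the Nullstellensatz, $w(x,y,x,y)$ is a constant multiple of $G$. So $w$ has constant sectional curvature and, being Ricci-flat, is zero. ∎

## 3. The bundle and the coframe

### 3.1. The Lie quadric

**Lemma 2.** *Fix $x\in M$ and a volume element on $T_xM$. There is a unique smooth family $g_z$, $z\in\mathcal C_x$, of symmetric bilinear forms on $T_xM$ such that $h_{ab}=g(y_a,y_b)$ is a positive multiple of the second fundamental form and*
$$g(y,y)=0,\qquad(\partial_ag)(y,\cdot)=0,\qquad|\det g|=1,\qquad h^{ab}(\partial_ag)(y_b,\cdot)=0.\tag{2}$$
*Moreover, $(\partial_cg)(y_a,y_b)$ is the Fubini cubic form.*

*Proof.* The conditions do not depend on the lift $y$ or on the coordinates on $\mathcal C_x$, so we may use (1). Put $\nu=g(y,\cdot)$. The first two conditions say exactly that
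$$\nu(y)=\nu(y_a)=0,\qquad g(y_a,\cdot)=\nu_a .$$

A covector $\nu$ that kills $y$ and the $y_a$ is determined by the function $\lambda=-\nu(e_0)$. It satisfies $\nu_a(y)=0$ and $\nu_a(y_b)=\lambda f_{ab}$. So for every $\lambda$ the formulas $g(y,\cdot)=\nu$ and $g(y_a,\cdot)=\nu_a$ are compatible with the symmetry of $g$, and they leave only $g(e_0,e_0)$ free. In the basis $(y,y_a,e_0)$, which has constant volume,
$$\det g=-\lambda^{n+1}\det(f_{ab}).$$
The third condition and the sign of $h$ therefore fix $\lambda$.

Differentiating $g(y_a,y_b)=\lambda f_{ab}$, and using $y_{ac}=f_{ac}e_0$ and $g(y_b,e_0)=-\lambda_b$, we get
$$(\partial_cg)(y_a,y_b)=\lambda f_{abc}+\lambda_af_{bc}+\lambda_bf_{ac}+\lambda_cf_{ab}.$$
This is totally symmetric. It is trace-free because $\lambda^{n+1}\det(f_{ab})$ is constant. So it is $\lambda$ times the trace-free part of $f_{abc}$.

It follows that the covector $h^{ab}(\partial_ag)(y_b,\cdot)$ kills $y$ and the $y_c$, so it is a multiple of $\nu$. The remaining freedom $g\mapsto g+\mu\,\nu\otimes\nu$ changes it by $(n-1)\mu\nu$. The last condition therefore fixes $\mu$. ∎

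The conformal class of $g_z$ is independent of the volume element, has signature $(p+1,q+1)$, and is smooth on $\mathcal C$. Let $\mathcal F\to\mathcal C$ be the principal $Q$-bundle of pairs $(z,u)$, where $z\in\mathcal C_x$ and
$$u:V\to T_xM,\qquad ue_n\in z,\qquad u^*g_z=\rho\,\eta\ \text{ for some }\rho>0 .$$

On the fibre $\mathcal F_x$ over $x\in M$, split $u^{-1}du=\tilde\alpha+\tilde\chi$ according to $\mathfrak{co}\oplus\mathfrak s$. Since $\det g$ is constant, differentiating $u^*g=\rho\eta$ gives $\tilde\chi_{ij}=-\frac1{2\rho}(dg)(ue_i,ue_j)$. Thus $\tilde\chi$ vanishes along the $Q$-orbits, and $\tilde\chi e_n=0$.

Consequently $\tilde\alpha e_n=u^{-1}d(ue_n)$, which detects the motion of $z$. As $\tilde\alpha$ is the Maurer–Cartan form on the $Q$-orbits, it is a coframe on $\mathcal F_x$. So $\tilde\chi=C\tilde\alpha$ for a canonical function $C:\mathcal F\to\operatorname{Hom}(\mathfrak{co},\mathfrak s)$, of the form
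$$(CA)_{ni}=0,\quad(CA)_{ab}=F_{abc}A^c{}_n,\quad(CA)_{0a}=K_{ab}A^b{}_n,\quad(CA)_{00}=L_aA^a{}_n.\tag{3}$$
By Lemma 2, $F_{abc}$ represents the Fubini form. The last condition in (2) gives $K^a{}_a=0$.

The map $C$ kills $\mathfrak q$. Its values are self-adjoint and kill $e_n$, so they preserve the flag $\mathbb Re_n\subset e_n^\perp$. Hence **$C$ raises degree**.

### 3.2. The bundle

Let $\mathcal A_x$ be the set of 1-jets at $x$ of positive densities $\mu$ on $M$, modulo constant factors. It is an affine space over $T_x^*M$, where $d\varphi_x$ acts by $\mu\mapsto e^{N\varphi}\mu$. In a chart, we record the class of $e^{N\varphi}|dx|$ by $\Upsilon=d\varphi_x$. Put
$$\mathcal P=\{\pm1\}\times(\mathcal F\times_M\mathcal A).$$
Let $Q$ act on $\mathcal F$, and let $\xi\in V^*$ act by $\Upsilon\mapsto\Upsilon+\xi u^{-1}$, with infinitesimal generator $X_\xi$. This makes $\mathcal P\to\mathcal C$ a principal $P$-bundle, of dimension $2N+\dim\mathfrak{co}=(n+2)(n+3)/2$. The factor $\{\pm1\}$ plays no further role.

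There are two tautological forms on $\mathcal P$. One is the soldering form $\omega$. The other is $\tau=d\log\mu(ue_0,\dots,ue_n)$, computed at each point with a fixed density $\mu$ representing the given jet. In a chart $u$ is a matrix, and
$$\omega=u^{-1}dx,\qquad\tau=\operatorname{tr}(u^{-1}du)+N\Upsilon_i\,dx^i .$$

### 3.3. Two linear equations

In both lemmas below we work in a chart. By uniqueness, the local solutions patch together.

**Lemma 3.** *There is a unique $\mathfrak{co}$-valued 1-form $\alpha$ on $\mathcal P$ such that*
$$d\omega+(\alpha+C\alpha)\wedge\omega=0,\qquad\operatorname{tr}\alpha=\tau .$$
*It equals $\tilde\alpha$ on the fibres over $M$. Moreover,*
$$\iota_{X_\xi}d\alpha=[\omega,\xi]+E(\xi)(\omega),\tag{4}$$
*where at each point $E:V^*\to\operatorname{Hom}(V,\mathfrak{co})$ raises degree.*

*Proof.* Extend $\tilde\alpha$ as the $\mathfrak{co}$-part of $u^{-1}du$. Then $u^{-1}du=\tilde\alpha+C\tilde\alpha+B(\omega)$ for a $\operatorname{Hom}(V,\mathfrak s)$-valued function $B$ on $\mathcal F$. Put $\alpha=\tilde\alpha+\gamma$. Since $d\omega=-u^{-1}du\wedge\omega$, the first equation reads
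$$(\gamma+C\gamma-B(\omega))\wedge\omega=0 .$$
This forces $\gamma+C\gamma$, and hence its $\mathfrak{co}$-part $\gamma$, to vanish on $\ker\omega$. So $\gamma=A(\omega)$, and the two equations become
$$\delta A+\delta(CA)=\delta B,\qquad\operatorname{tr}A=N\,\Upsilon u .$$
By (L) and (P) they have a unique solution. Along $X_\xi$ only the right side varies, with derivative $(0,N\xi)$. By (L) and (P) again, $X_\xi A=[\,\cdot\,,\xi]+E(\xi)$ with $E$ raising degree. This gives (4). ∎

Call a $V^*$-valued 1-form $\beta$ *admissible* if
$$R=d\alpha+\alpha\wedge\alpha+[\omega,\beta]$$
is $\mathfrak{so}$-valued, that is, if $d\tau=N\beta_i\wedge\omega^i$. Since $d\tau=N\,d\Upsilon_i\wedge dx^i$, Cartan's lemma shows that the admissible forms are $\beta=(d\Upsilon)u-S\omega$ with $S$ symmetric.

For each of them, $\phi=\omega+\alpha+\beta$ is a $\mathfrak g$-valued coframe, because $\omega$, $\alpha$ and $\beta$ successively detect the directions of $M$, $\mathcal F_x$ and $\mathcal A_x$. For $U\in\mathfrak g$ let $X_U$ be the vector field with $\phi(X_U)=U$. This agrees with the notation $X_\xi$. For $v,w\in V$ put
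$$r(v,w)=R(X_v,X_w)=d\alpha(X_v,X_w).$$

**Lemma 4.** *There is a unique admissible $\beta$ for which the symmetric part of $\operatorname{Ric}r$ vanishes.*

*Proof.* Replacing $\beta$ by $\beta-S\omega$ replaces $X_v$ by $X_v+X_{Sv}$. By (4), it adds
$$\partial S(v,w)+E(Sv)(w)-E(Sw)(v)$$
to $r(v,w)$. The terms containing $E$ define a degree-raising map of $S$. Now apply (S) and (P). ∎

This defines $\phi$. All the defining conditions are $Q$-equivariant, so by uniqueness $k^*\phi=\operatorname{Ad}(k^{-1})\phi$ for $k\in Q$.

**Proof of part 1.** The construction involves no choices, so equivalences lift to maps preserving $\phi$. Conversely, a local diffeomorphism $\mathcal P\to\mathcal P'$ preserving $\phi$ preserves $\ker\omega$. It therefore locally covers a diffeomorphism $\psi$ of the base manifolds. Since it preserves $\omega$, it sends $u$ to $\psi_*u$. Hence $\psi_*$ carries the lines $\mathbb R\,ue_n$ of $\mathcal C$ to those of $\mathcal C'$. ∎

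**The flat model.** Here $g=\eta$ and $C=0$. Pull back the Maurer–Cartan form of $\mathrm O(p+2,q+2)$ by $(x,u,\Upsilon)\mapsto\exp(x)\exp(\Upsilon)u$. Its $V$-part is $\omega$. Its $\mathfrak{co}$-part is $u^{-1}du+u^{-1}[dx,\Upsilon]u$, which has trace $\tau$. Its curvature is zero, so by Lemmas 3 and 4 it equals $\phi$. Thus $\Omega=0$ for the flat model.

### 3.4. The structure equations and the two invariants

Put $\theta^a=\alpha^a{}_n$ and $\chi=C\alpha$. Then $\Omega=T+R+Y$, where $R$ is as above and
$$T=d\omega+\alpha\wedge\omega=-\chi\wedge\omega,\qquad Y=d\beta+\beta\wedge\alpha .$$
By (3),
$$T^0=0,\quad T^a=-F^a{}_{bc}\theta^b\wedge\omega^c-K^a{}_b\theta^b\wedge\omega^0,\quad T^n=K_{ab}\theta^b\wedge\omega^a+L_a\theta^a\wedge\omega^0 .$$
So $F$, $K$ and $L$ are components of $\Omega$.

We claim that $W_{ab}:=r_{anbn}$ is the Wsf curvature. It is trace-free because $W^a{}_a=(\operatorname{Ric}r)_{nn}=0$.

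Let $X=X_{e_n}$. Lemma 3 gives $\mathcal L_X\omega=\alpha e_n$, so $\mathcal L_X\omega^0=0$ and $\mathcal L_X\omega^a=\theta^a$. The hyperplane field on $\mathcal C$ pulls back to $\ker\omega^0$, so the integral curves of $X$ project to its characteristic curves. Apply $\mathcal L_X$ to the equation $T^0=0$, which reads
$$d\omega^0=-\alpha^0{}_0\wedge\omega^0-\theta_a\wedge\omega^a .$$
Since $\theta_a\wedge\theta^a=0$, Cartan's lemma shows that $\mathcal L_X\theta_a$ is a combination of $\omega^0$ and the $\omega^b$. Its value on $X_{e_b}$ is $r_{annb}=-W_{ab}$. Thus
$$\mathcal L_X^2\,\omega^a+W^a{}_b\,\omega^b=0\pmod{\omega^0}.$$
Evaluated on flow-invariant vectors in $\ker\omega^0$, this is the Jacobi equation $\ddot J+WJ=0$ in the shadow space. The claim follows.

## 4. The Bianchi identities

Call the components of $\Omega$ and their iterated coframe derivatives the *generators*. We regard them as defined simultaneously for all causal structures of the given signature, so that every identity below is universal.

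Let $\mathcal R$ be the unital real algebra they generate. Let $I\subset\mathcal R$ be the ideal generated by the $F_{abc}$, the $W_{ab}$ and their iterated coframe derivatives. Write $\sigma\equiv0$ if all coefficients of the form $\sigma$ in the coframe lie in $I$. Then $\sigma\equiv0$ implies $d\sigma\equiv0$. Linear algebra with constant coefficients remains valid modulo $I$, because $\mathcal R/I$ is a real vector space.

**Proposition 5.** $\Omega\equiv0$.

*Proof.* **Step 1: $T\equiv0$.** On the fibres over $M$, the form $\alpha+\chi=u^{-1}du$ satisfies the Maurer–Cartan equation. If $\alpha'$ is the $\mathfrak{so}$-part of $\alpha$, the $\mathfrak s$-part of that equation is
$$d\chi_{ij}=\alpha'^k{}_i\wedge\chi_{kj}+\alpha'^k{}_j\wedge\chi_{ik}\pmod\omega .$$
We have $\chi_{ni}=0$, $\chi_{ab}\equiv0$ and $\alpha'^0{}_a=\theta_a$. Taking $(i,j)=(a,b)$ therefore gives
$$\theta_a\wedge\chi_{0b}+\theta_b\wedge\chi_{0a}\equiv0 .$$
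The case $a=b$ gives $\chi_{0a}\equiv k_a\theta_a$ (no sum), and the case $a\ne b$ gives $k_a\equiv k_b$. Since $K^a{}_a=0$, we get $\chi_{0a}\equiv0$.

Now $(i,j)=(a,0)$ gives $\theta_a\wedge\chi_{00}\equiv0$ for all $a$. As $n-1\ge2$, this forces $\chi_{00}\equiv0$. Hence $\chi\equiv0$ and $T\equiv0$.

The $V$- and $\mathfrak{co}$-parts of the Bianchi identity $d\Omega+[\phi,\Omega]=0$ now read
$$R\wedge\omega\equiv0,\qquad dR+[\alpha,R]+[\omega,Y]\equiv0.\tag{5}$$

**Step 2: $r$ is a Weyl tensor modulo $I$.** Let $U\in\mathfrak{co}\oplus V^*$. By (5), the $\mathfrak{so}$-valued 1-form $\gamma=\iota_{X_U}R$ satisfies $\gamma\wedge\omega\equiv0$. So $\gamma\equiv A(\omega)$ with $\delta A\equiv0$, and (L) gives $\gamma\equiv0$. Thus
$$R_{ij}\equiv\tfrac12r_{ijkl}\,\omega^k\wedge\omega^l .$$
By (5), $r$ satisfies the first Bianchi identity modulo $I$. Its Ricci tensor is then symmetric modulo $I$, so $\operatorname{Ric}r\equiv0$ by Lemma 4.

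**Step 3: $R\equiv0$.** Let $A\in\mathfrak{so}$. Evaluate the second identity in (5) on $(X_A,X_v,X_w)$, using $d\omega\equiv-\alpha\wedge\omega$. The result is
$$X_Ar+A\cdot r+\partial S\equiv0,\qquad\text{where }Sv=Y(X_A,X_v).$$
Here $(A\cdot r)(v,w)=[A,r(v,w)]-r(Av,w)-r(v,Aw)$ is the natural action. The first two terms are Weyl tensors modulo $I$. By (S), taking the trace shows that $S$ is symmetric modulo $I$, and taking $\operatorname{Ric}$ then shows that $S\equiv0$. Hence $X_Ar\equiv-A\cdot r$.

Consider the linear functionals $\ell$ on $\mathbb W$ with $\ell(r)\equiv0$. Since $X_AI\subset I$, they form an $\mathfrak{so}$-invariant space. This space contains the functionals $w\mapsto w_{anbn}$, so its annihilator in $\mathbb W$ is zero by Lemma 1. Thus $r\equiv0$ and $R\equiv0$.

**Step 4: $Y\equiv0$.** Now (5) gives $[\omega,Y]\equiv0$. Its skew part is
$$\omega_i\wedge Y_j\equiv\omega_j\wedge Y_i.\tag{6}$$
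This equation splits according to the number $k\le2$ of $\omega$-factors in $Y$, so we may fix $k$. Let $\iota^i$ be contraction with the frame field dual to $\omega_i$. Applying it to (6) and summing over $i$ gives
$$(N-k-1)Y_j\equiv-\omega_j\wedge\iota^iY_i .$$
As $N\ge4$, we obtain $Y_j\equiv\omega_j\wedge\sigma$ for a single 1-form $\sigma$. Then (6) says that $\omega_i\wedge\omega_j\wedge\sigma\equiv0$ for all $i,j$, so $\sigma\equiv0$. ∎

**Proof of part 3.** If $F=W=0$ for a given structure, then all elements of $I$ vanish on it, so $\Omega=0$. By the Frobenius theorem, $\phi$ is locally the Maurer–Cartan form of $\mathrm O(p+2,q+2)$. The same holds for the flat model, so part 1 gives the local equivalence. ∎

## 5. Polynomial generation

It remains to pass from the ideal $I$ to polynomials in $F$, $W$ and their derivatives. For $t>0$, let $D_t\in Q$ multiply $e_0,e_a,e_n$ by $t^3,t^2,t$. Take components in a basis of $\mathfrak g$ consisting of eigenvectors of $\operatorname{Ad}D_t$. By $Q$-equivariance, each generator $s$ has an integer *weight* $m$:
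$$s(\mathbf pD_t)=t^ms(\mathbf p),\qquad\mathbf p\in\mathcal P .$$

**Lemma 6.** *Every generator of weight $m\le0$ vanishes identically.*

*Proof.* It suffices to show that $s(\mathbf pD_t)\to0$ as $t\to0$. Choose coordinates centred at the base point of $\mathbf p$ in which its frame $u$ is the identity. Then $g_z$ is a multiple of $\eta$, so (1) holds with $f(0,\zeta)=\frac12\varepsilon(\zeta,\zeta)+O(|\zeta|^3)$.

Give $x^0,x^a,x^n,\zeta^a$ the weights $3,2,1,1$. The only monomials of weight at most 2 that can occur in $f-\frac12\varepsilon(\zeta,\zeta)$ are
$$x^n,\qquad(x^n)^2,\qquad x^a,\qquad x^n\zeta^a .$$
A change $x^0\mapsto x^0+\kappa(x^n)^2$ removes the first. Next, the weighted homogeneous change
$$x^0\mapsto x^0+\kappa'(x^n)^3+b_ax^ax^n,\qquad x^a\mapsto x^a+\tfrac12d^a(x^n)^2$$
adds
$$(3\kappa'-\tfrac12d_ad^a)(x^n)^2+b_ax^a+(b_a-d_a)x^n\zeta^a$$
to $f-\frac12\varepsilon(\zeta,\zeta)$. Suitable constants therefore remove the other three. Neither change alters the frame at the origin.

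In the rescaled coordinates $D_t^{-1}x$, the structure is given by
$$f_t(x,\zeta)=t^{-2}f(D_tx,t\zeta).$$
The point $\mathbf pD_t$ has the identity as its frame and $\Upsilon D_t$ as its jet coordinate. By Taylor's theorem, $f_t$ extends smoothly to $t=0$, where it is the flat model. The construction of §3 depends smoothly on parameters. So $s(\mathbf pD_t)$ tends to a value of $s$ on the flat model, which is zero. ∎

**Proof of part 2.** We saw in §3.4 that $F$ and $W$ are components of $\Omega$. By Lemma 6, the algebra $\mathcal R$ is graded by weight and its nonzero generators have positive weight.

Let $s$ be a generator of weight $m$. By Proposition 5, and since $I$ is closed under coframe derivatives,
$$s=\sum_\nu s_\nu G_\nu ,$$
where $s_\nu\in\mathcal R$ and each $G_\nu$ is a component of $F$ or $W$ or an iterated derivative of one. Take the part of weight $m$. Since each nonzero $G_\nu$ has positive weight, each $s_\nu$ is then a polynomial in generators of weight less than $m$. Induction on $m$ expresses $s$ as a polynomial without constant term in $F$, $W$ and their iterated derivatives. ∎

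Neither invariant can be dropped. A translation-invariant field of non-quadric cones has straight null geodesics and linear Jacobi fields, so $W=0$ while $F\ne0$. The null cones of an indefinite metric that is not conformally flat have $F=0$, and hence $W\ne0$ by part 3.
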